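\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Ss}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Frozen Boundaries of Dimer Models and Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Astala, Duse, Prause and Zhong proved that in every dimer model a frozen boundary is a real algebraic curve, locally strictly convex apart from finitely many first order cusps and tacnodes. We give a short proof of this theorem in full generality, including gas phases and multiply connected liquid regions.

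The equation of the dual curve is written down directly. Its coefficients are symmetric functions over the fibres of the complex slope, and they are polynomials by the reflection principle and Liouville's theorem. The singularities are then found by counting non-real roots. The proof does not uniformize the liquid region or solve a Beltrami equation. It also yields the Pokrovsky--Talapov law.
\end{abstract}

\subsection*{Keywords}
Dimer models, frozen boundary, complex Burgers equation, Monge--Amp\`ere equation, dual curve.

\section{Introduction}

\subsection{Overview of the paper.}

A large random dimer configuration typically separates into a disordered liquid region and a number of facets. The interface is called the frozen boundary, and the arctic circle of the Aztec diamond is the best known example. The main theorem of Astala, Duse, Prause and Zhong \cite{ADPZ} describes this interface for all periodic bipartite dimer models at once: it is algebraic, and its only singularities are ordinary cusps and tacnodes.

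We prove that theorem in three steps.

\begin{enumerate}
\item The height function determines a \emph{complex slope} $u$, which maps the liquid region $\LL$ properly to the upper half-plane and satisfies $u_x=uu_y$. Properness comes from reflection in a strip with horizontal slits.

\item For $\lambda$ in the upper half-plane, form the finite product
\[
Q(\lambda,w)=\prod_{u(x,y)=\lambda}(w-y-\lambda x).
\]
As $\LL$ is bounded, its coefficients grow polynomially in $\lambda$, and their imaginary parts tend to zero at the real axis. Hence $Q$ is a real polynomial. This needs no information about $\partial\LL$.

\item The polynomial $\lambda\mapsto Q(\lambda,y+\lambda x)$ has one pair of non-real roots if $(x,y)\in\LL$, and none otherwise. Counting these roots just above and just below a boundary point leaves three possibilities: a convex arc, a cusp and a tacnode.
\end{enumerate}

\subsection{The variational problem and frozen boundaries.}

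Let $N\subset\R^2$ be a compact convex polygon with interior $N^\circ$, and let $\Gg\subset N^\circ$ be a finite set, the \emph{gas points}. A \emph{surface tension} is a convex function $\sigma\in C(N)$ such that, in the sense of Aleksandrov,
\begin{equation}\label{MA}
\det D^2\sigma=1+\sum_{q\in\Gg}c_q\delta_q\quad\text{in }N^\circ,\qquad
\sigma|_{\partial N}\text{ is piecewise affine},
\end{equation}
where all $c_q>0$. We write $M=N^\circ\setminus\Gg$. We write $\Ss$ for the finite set made up of the gas points, the corners of $N$ and the other break points of $\sigma|_{\partial N}$ (the quasi-frozen points).

The limiting height function $h$ of a dimer model minimizes $\int\sigma(\nabla h)$, where $\sigma$ satisfies \eqref{MA} after a normalization \cite{CKP,KOS}. Its \emph{liquid region} $\LL=\{\nabla h\in M\}$ is open \cite{DS}, and there $h$ is a $C^1$ weak solution of
\begin{equation}\label{EL}
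\operatorname{div}\bigl(\nabla\sigma(\nabla h)\bigr)=0 .
\end{equation}
Following \cite{ADPZ}, the boundary $\partial\LL$ is called \emph{frozen} if $\nabla h:\LL\to M$ is proper, that is, if preimages of compact sets are compact.

\begin{Def}\label{types}
Let $\LL\subset\R^2$ be open and $\zeta\in\partial\LL$. Each description below is to hold near $\zeta$, in suitable affine coordinates centred at $\zeta$. The functions $\varphi_\pm$ are real analytic, with $\varphi_\pm(0)=\varphi_\pm'(0)=0$ and $\varphi_-''(0)<0<\varphi_+''(0)$. We call $\zeta$
\begin{enumerate}
\item[i)] a \emph{regular point} if $\LL=\{y>\varphi_+(x)\}$;
\item[ii)] a \emph{first order tacnode} if $\LL=\{y>\varphi_+(x)\}\cup\{y<\varphi_-(x)\}$;
\item[iii)] a \emph{first order inward cusp} if the complement of $\LL$ is the closed horn in $\{x\ge0\}$ bounded by an analytic arc $s\mapsto\bigl(s^2+O(s^3),\,s^3+O(s^4)\bigr)$.
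\end{enumerate}
\end{Def}

\subsection{Results regarding frozen boundaries and height functions.}

The main result is \cite[Theorem 1.3]{ADPZ}. It is stated there for finitely connected domains, an assumption that we shall not need.

\begin{Thm}[Astala--Duse--Prause--Zhong]\label{main}
Let $\sigma$ satisfy \eqref{MA}, and let $\LL\subset\R^2=\C$ be a non-empty bounded open set. Assume that $h\in C^1(\LL)$ solves \eqref{EL} and that $\nabla h:\LL\to M$ is proper. Then the following hold.
\begin{enumerate}
\item[a)] $\partial\LL$ is the real zero set of a real polynomial $P$, with the finitely many isolated points of that set removed. If $\LL$ is connected, $P$ can be taken irreducible. If $\LL$ is a simply connected domain, then $\partial\LL=R(\mathbb S^1)$ for a rational function $R$.
\item[b)] All but finitely many points of $\partial\LL$ are regular. Each of the others is a first order inward cusp or a first order tacnode.
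\item[c)] If $\zeta\in\partial\LL$ is neither a cusp nor a tacnode, then $B(\zeta,\eps)\cap\LL$ is strictly convex for all small $\eps>0$.
\end{enumerate}
In particular, this applies to the liquid region of any dimer model whenever its boundary is frozen.
\end{Thm}

The same set-up gives the behaviour of the height function at a generic boundary point, as in \cite[Theorem 1.5]{ADPZ}.

\begin{Thm}[Pokrovsky--Talapov law]\label{PT}
In the setting of Theorem \ref{main}, the following holds for all but finitely many $\zeta\in\partial\LL$. There are $p^*\in\Ss$ and a vector $\nu\neq0$, normal to $\partial\LL$ at $\zeta$ and pointing from $p^*$ into $M$, such that
\begin{equation}\label{PTeq}
\nabla h(z)=p^*+\bigl(\nu+o(1)\bigr)\dist(z,\partial\LL)^{1/2}\qquad\text{as }z\to\zeta\text{ in }\LL .
\end{equation}
Near $\zeta$ the gradient $\nabla h$ is H\"older continuous with exponent $1/2$, and with no larger exponent.
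\end{Thm}

The further results of \cite{ADPZ}, such as those on which boundary data produce a frozen boundary, are not treated here.

\subsection{Relation to other work.}

The proof in \cite[Sections 4--6]{ADPZ} is the only one we know in this generality, and recent work such as \cite{Hu} quotes the result from there. That proof obtains the properness of the complex slope from the Lewy transform, the Hengartner--Schober theorem on harmonic homeomorphisms and a study of the subdifferentials of $\sigma$. It then combines Stoilow factorization with Koebe's uniformization by circle domains, develops a boundary theory for a degenerate linear Beltrami equation, and passes to the Schottky double. None of these steps is used below, and no result of \cite{ADPZ} is assumed. We do take from that paper the idea that properness is the right hypothesis. Moreover, our function $y+xu$ is the half-plane form of its holomorphic factor $\gamma$, which is reflected there after uniformization.

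The complex Burgers equation for dimers, its solution by a curve $Q=0$, and the description of the frozen boundary by duality are due to Kenyon and Okounkov \cite{KO}. They deduce that $Q$ is algebraic from an assumption of continuity up to the boundary \cite[Section 2.4]{KO}. They also restrict the singularities of their \emph{winding curves} by counting real intersections with lines \cite[Section 3.1]{KO}, and our third step adapts that argument. The formula for the complex slope in terms of $D^2\sigma$ can be found in Kenyon and Prause \cite{KP}, who trace the resulting equation to Amp\`ere.

The other tools are classical. The coordinate in Section \ref{sec:MA} is that of the partial Legendre transform, and slit maps were applied to $\det D^2\sigma=1$ in the punctured plane in \cite{GMM}. Lemma \ref{slope} is a version of Aleksandrov's strict convexity theorem; for the blow-up of $\nabla\sigma$ at the sides of $N$ see also \cite{ADPZ,Le}. Symmetric functions and Liouville's theorem are a standard way to show that an analytic set is algebraic, cf.\ \cite{Ru}. Lemma \ref{rellich} is due to Rellich \cite{Re}.

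What is new, as far as we know, is to apply the reflection principle to the symmetric functions, which removes the question of boundary continuity, and to derive properness from the slit strip.

\subsection{A short roadmap.}

Section \ref{sec:prelim} lists the textbook facts that we use. Sections \ref{sec:MA}, \ref{sec:Q} and \ref{sec:geom} carry out the three steps above. Theorem \ref{main} is proved in Subsection \ref{sec:alg}, and Theorem \ref{PT} in Subsection \ref{sec:PT}.

\section{Terminology and Preliminary Results}\label{sec:prelim}

Points of $\LL$ are written $z=(x,y)$ and points of $N$ are written $p=(p_1,p_2)$. Subscripts on $\sigma$ denote partial derivatives. The open upper half-plane is $\HH$, and $\widehat\R=\R\cup\{\infty\}$. Equation \eqref{MA} means that for each Borel set $E\subset N^\circ$, the subgradients of $\sigma$ at the points of $E$ fill a set of area $|E|+\sum_{q\in E\cap\Gg}c_q$.

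\begin{enumerate}
\item[(F1)] \emph{Interior regularity.} A strictly convex Aleksandrov solution of $\det D^2\sigma=1$ is $C^\infty$ \cite[Chapter 3]{Fig}. If $\sigma$ is $C^\infty$ with $D^2\sigma>0$ in $M$, then a $C^1$ weak solution of \eqref{EL} with gradient in $M$ is $C^\infty$ \cite{GT}.

\item[(F2)] \emph{Reflection.} If $f$ is holomorphic in an upper half-disc and $\im f\to0$ at the diameter, then $f$ extends holomorphically to the disc, with $f(\bar\tau)=\overline{f(\tau)}$. Nothing is assumed about $\re f$ \cite[Chapter 4, \S6.5]{Ah}.

\item[(F3)] \emph{Proper maps.} A non-constant proper holomorphic map between connected Riemann surfaces takes every value the same finite number of times, counted with multiplicity. The elementary symmetric functions of the values of a holomorphic function on the fibres are holomorphic on the target \cite[\S\S4, 8]{Fo}.

\item[(F4)] \emph{Plane curves.} The local branches of an algebraic curve have convergent Puiseux expansions. An irreducible curve is parametrized by a compact Riemann surface $X$, its normalization, biholomorphically over the non-singular points \cite{Fis}. The fixed set of an antiholomorphic involution of $X$ is a finite disjoint union of smooth circles. If this set is non-empty and $\chi(X)=2$, then $X$ can be identified with the Riemann sphere so that the fixed set is $\mathbb S^1$.
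\end{enumerate}

\section{Monge--Amp\`ere Equation and the Complex Slope}\label{sec:MA}

Rotating $N$ and $\LL$ by the same angle preserves \eqref{MA} and \eqref{EL}. We may therefore assume that no two points of $\Ss$ lie on one horizontal line.

\subsection{Surface tension in a slit strip}

\begin{Lem}\label{slope}
Suppose that $\sigma$ is affine on a segment $[p-v,p+v]\subset N$, that $v,e$ are linearly independent, and that $p+e\in N$. Then the one-sided derivative of $\sigma$ at $p$ in the direction $e$ is $-\infty$.
\end{Lem}

\begin{proof}
Suppose the derivative is finite. After subtracting an affine function, $\sigma$ vanishes on the segment and $0\le\sigma(p+\eps e)=o(\eps)$. On the triangle $T$ with vertices $(\pm1,0)$ and $(0,1)$ put
\[
f_\eps(a,b)=\eps^{-1}\sigma(p+av+\eps be).
\]
By convexity,
\[
0\le 2f_\eps(0,b/2)-f_\eps(-a,0)\le f_\eps(a,b)\le f_\eps(0,1)=o(1).
\]
So $f_\eps\to0$ uniformly, and its subgradients tend to $0$ uniformly on any fixed closed disc $K\subset T^\circ$. But by \eqref{MA} and scaling, these subgradients fill a set of area at least $\det(v,e)^2|K|$ for every $\eps$. This is a contradiction.
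\end{proof}

At interior points a convex function has finite one-sided derivatives. Hence $\sigma$ is strictly convex in $N^\circ$, and by (F1) it is smooth in $M$. Define
\[
Z:M\to\C,\qquad Z(p)=\sigma_1(p)+ip_2 .
\]
Let $S$ be the closed strip of all $\xi\in\C$ for which the line $\{p_2=\im\xi\}$ meets $N$.

\begin{Lem}\label{strip}
The map $Z$ is a diffeomorphism of $M$ onto
\[
\Omega=S\setminus\bigcup_{p\in\Ss}I_p ,
\]
where each $I_p$ is either empty or a non-degenerate closed interval, possibly unbounded, of the line $\{\im\xi=p_2\}$. The two edges of $S$ are among the $I_p$. The inverse of $Z$ extends to a continuous map $\Pi:S\to N$ with $\Pi=p$ on $I_p$.
\end{Lem}

\begin{proof}
For $\xi\in S$ let $\Pi(\xi)$ be the point of the chord $N\cap\{p_2=\im\xi\}$ at which $\sigma(p)-p_1\re\xi$ is smallest. It is unique by strict convexity. Since $\sigma$ is continuous and the chords vary continuously, uniqueness makes $\Pi$ continuous.

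Lemma \ref{slope}, with $e$ horizontal, shows that $\Pi(\xi)\notin\partial N\setminus\Ss$. Thus $\Pi$ takes its values in $M\cup\Ss$. For $p\in M$ we have $\Pi(\xi)=p$ exactly when $\xi=Z(p)$. So if we put $I_p=\Pi^{-1}(p)$ for $p\in\Ss$, then $Z:M\to\Omega$ is a bijection. Its Jacobian is $\sigma_{11}>0$.

The real parts of the points of $I_p$ are the subgradients at $p$ of the restriction of $\sigma$ to the chord through $p$. Hence $I_p$ is a whole line for the top and bottom corners of $N$, and it is a closed half-line or empty for the other points of $\Ss\cap\partial N$. For $q\in\Gg$ the subgradients of $\sigma$ at $q$ have area $c_q>0$. Their first coordinates are therefore not all equal, and $I_q$ is a non-degenerate segment.
\end{proof}

Now define $F:\Omega\to\C$ by $F\circ Z=-\sigma_2+ip_1$. As $\sigma_{11}\sigma_{22}=1+\sigma_{12}^2$ in $M$,
\[
d(F\circ Z)=(i-\sigma_{12})\,dp_1-\sigma_{22}\,dp_2
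=\frac{i-\sigma_{12}}{\sigma_{11}}\bigl(\sigma_{11}\,dp_1+(\sigma_{12}+i)\,dp_2\bigr)
=\frac{i-\sigma_{12}}{\sigma_{11}}\,dZ .
\]
Thus $F$ is holomorphic and $F'$ takes values in $\HH$. Also $\im F$ is the first coordinate of $\Pi$, so it is bounded and has a constant boundary value on each $I_p$.

\begin{Prop}\label{proper}
The map $F':\Omega\to\HH$ is proper.
\end{Prop}

\begin{proof}
Let $(\xi_n)$ leave every compact subset of $\Omega$. It suffices to show that a subsequence of $F'(\xi_n)$ converges to a point of $\widehat\R$.

Where $|\re\xi|$ is large, $\Omega$ is a finite union of half-strips. Passing to a subsequence, we may assume that $\xi_n$ tends to an inner point of some $I_p$ from one side, or to an endpoint of some $I_p$, or to infinity in one half-strip. In these three cases take, respectively,
\[
\phi(\tau)=\xi_0\pm\tau,\qquad \phi(\tau)=\xi_0\pm\tau^2,\qquad \phi(\tau)=\xi_0\pm c\log\tau\quad(c>0).
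\]
With suitable constants and signs, $\phi$ maps a half-disc $\{|\tau|<r\}\cap\HH$ into $\Omega$, it maps each of the radii $(-r,0)$ and $(0,r)$ into one of the $I_p$, and $\xi_n=\phi(\tau_n)$ with $\tau_n\to0$.

The function $\im F\circ\phi$ is bounded and is constant on each of the two radii. So for suitable real $\alpha,\beta$ the imaginary part of
\[
G=F\circ\phi-i\alpha-\beta\log\tau
\]
is bounded and vanishes on both radii. By (F2), $G$ extends to the punctured disc. Its singularity at $0$ is removable, since $\im G$ is bounded. Therefore
\[
F'\circ\phi=\frac{G'+\beta/\tau}{\phi'}
\]
is meromorphic at $0$ and real on the real axis. It thus has a limit in $\widehat\R$ as $\tau\to0$.
\end{proof}

\subsection{The Euler--Lagrange equation in the Burgers picture}

\begin{Prop}\label{burgers}
In the setting of Theorem \ref{main}, the complex slope $u=F'\circ Z\circ\nabla h$ is a smooth proper map $\LL\to\HH$, and
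\begin{equation}\label{B}
u_x=uu_y .
\end{equation}
\end{Prop}

\begin{proof}
The map $u$ is smooth by (F1), and it is a composition of proper maps. Put $\xi=Z(\nabla h)=\sigma_1(\nabla h)+ih_y$, so that $F(\xi)=-\sigma_2(\nabla h)+ih_x$. Equation \eqref{EL} and the identity $h_{yx}=h_{xy}$ are the real and imaginary parts of $\xi_x=F(\xi)_y$. Thus $\xi_x=u\xi_y$, and multiplying by $F''(\xi)$ gives \eqref{B}.
\end{proof}

\section{Burgers Equation and its Algebraic Curve}\label{sec:Q}

From here until the proof of Theorem \ref{main} we use only the following assumption.
\begin{equation}\label{hyp}
\begin{gathered}
\LL\subset\R^2\text{ is non-empty, bounded and open,}\\
\text{and }u:\LL\to\HH\text{ is a smooth proper solution of \eqref{B}.}
\end{gathered}
\end{equation}
For $\lambda\in\HH$ and $w\in\C$, the equation $y+\lambda x=w$ has exactly one real solution, namely
\begin{equation}\label{inverse}
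x=\frac{\im w}{\im\lambda},\qquad y=\re w-x\re\lambda .
\end{equation}
Consequently the map
\[
\Phi:\LL\to\HH\times\C,\qquad\Phi(z)=\bigl(u(z),\,y+xu(z)\bigr),
\]
is a homeomorphism onto its image $\Sigma$, with inverse \eqref{inverse}.

\begin{Thm}\label{Q}
Assume \eqref{hyp}. Then $\Sigma$ is a non-singular complex curve with finitely many components. There is a real polynomial $Q(\lambda,w)=w^d+\cdots$ of total degree $d\ge2$ whose zero set $\CC\subset\C^2$ satisfies
\[
\CC\cap(\HH\times\C)=\Sigma .
\]
For real $\lambda$ all roots of $Q(\lambda,\cdot)$ are real. For $\lambda\in\HH$ and $z=(x,y)\in\R^2$,
\begin{equation}\label{key}
Q(\lambda,y+\lambda x)=0\quad\Longleftrightarrow\quad z\in\LL\ \text{ and }\ \lambda=u(z).
\end{equation}
\end{Thm}

\begin{proof}
Let $\omega=dy+u\,dx$. At each point this is an $\R$-linear isomorphism $\R^2\to\C$. By \eqref{B},
\[
du=u_y\,\omega,\qquad d(y+xu)=(1+xu_y)\,\omega ,
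\]
and the two coefficients never vanish together. So near each point one component of $\Phi$ is a diffeomorphism and the other is a holomorphic function of it. Hence $\Sigma$ is a non-singular complex curve.

The projection $\lambda:\Sigma\to\HH$ is proper because $u$ is. It is non-constant on each component, since no component is compact. By (F3) each component covers $\HH$. As the fibres are compact, there are finitely many components, and the projection has a finite total degree $d$. Let $(\lambda,w_1),\dots,(\lambda,w_d)$ be the fibre over $\lambda\in\HH$, listed with multiplicity, and put
\[
Q(\lambda,w)=\prod_{j=1}^d(w-w_j)=w^d+a_1(\lambda)w^{d-1}+\dots+a_d(\lambda).
\]
The $a_k$ are holomorphic in $\HH$ by (F3). Each $w_j$ has the form $y_j+\lambda x_j$ with $(x_j,y_j)$ in the bounded set $\LL$, so
\begin{equation}\label{bounds}
|w_j|\le C(1+|\lambda|),\qquad|\im w_j|\le C\im\lambda .
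\end{equation}
It follows that
\[
|a_k(\lambda)|\le C'(1+|\lambda|)^k,\qquad|\im a_k(\lambda)|\le C'(1+|\lambda|)^{k-1}\im\lambda .
\]
By the second bound and (F2), $a_k$ extends to an entire function that is real on $\R$. By the first bound and Liouville's theorem, it is a polynomial of degree at most $k$.

Thus $Q$ is a real polynomial of degree $d$, and its zero set over $\HH$ is $\Sigma$. Its roots over real $\lambda$ are real, by \eqref{bounds} and the continuity of roots. The equivalence \eqref{key} follows from the uniqueness in \eqref{inverse}. Finally, for $z\in\LL$ the real polynomial $Q(\lambda,y+\lambda x)$ has exactly one root in $\HH$, which forces $d\ge2$.
\end{proof}

For the arctic circle $x^2+y^2=1$, for example, $Q=w^2-\lambda^2-1$. The discriminant of $Q(\lambda,y+\lambda x)$ is then $4(x^2+y^2-1)$.

\begin{Lem}[Rellich]\label{rellich}
Over a small disc $D$ centred at $t\in\R$, the curve $\CC$ is a finite union of graphs $w=g(\lambda)$, where $g$ is holomorphic in $D$ and real on $D\cap\R$. Two different graphs can meet only over $t$.
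\end{Lem}

\begin{proof}
Since $Q$ is monic in $w$, the curve consists over $D$ of finitely many Puiseux branches $\lambda=t+\tau^k$, $w=\sum_{n\ge0}c_n\tau^n$. If $\tau\in\R$ or $\tau\in e^{i\pi/k}\R$, then $\lambda$ is real, and hence so is $w$. Thus both $c_n$ and $c_ne^{i\pi n/k}$ are real, and $c_n=0$ unless $k$ divides $n$. So $w$ is a real power series in $\lambda-t$. The last claim holds after shrinking $D$.
\end{proof}

We call these functions $g$ the \emph{branches at $t$}. To each we attach the arc
\begin{equation}\label{gamma}
\gamma_g(s)=\bigl(g'(s),\,g(s)-sg'(s)\bigr),\qquad\gamma_g'(s)=g''(s)\,(1,-s),\qquad s\in D\cap\R .
\end{equation}
It is the envelope of the lines $y+sx=g(s)$.

\section{Proper Maps and the Geometry of the Frozen Boundary}\label{sec:geom}

Assumption \eqref{hyp} is invariant under orientation preserving affine maps. Indeed, \eqref{B} says that $du\wedge(dy+u\,dx)=0$. In new affine coordinates, $dy+u\,dx$ is a non-zero multiple of $d\tilde y+\tilde u\,d\tilde x$, where $\tilde u$ is the image of $u$ under a M\"obius automorphism of $\HH$. So $\tilde u$ is again a proper solution. Every automorphism of $\HH$ arises in this way.

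\subsection{Local geometry of the boundary}

\begin{Thm}\label{local}
Assume \eqref{hyp}. Each $\zeta\in\partial\LL$ is a regular point, a first order inward cusp or a first order tacnode. The map $u$ has a limit $u(\zeta)\in\widehat\R$ at $\zeta$, and the tangent to $\partial\LL$ at $\zeta$ has slope $-u(\zeta)$. Each slope occurs at only finitely many points of $\partial\LL$.
\end{Thm}

\begin{proof}
$1^\circ$. \emph{Localization.} Translate so that $\zeta=0$. As $0\notin\LL$, the real polynomial $Q(\cdot,0)$ has no root in $\HH$, by \eqref{key}. It is therefore not identically zero, and all its roots are real. Since $Q(u,y+xu)=0$ in $\LL$, every finite cluster value of $u$ at $0$ is one of these roots. So the cluster set is a finite subset of $\widehat\R$, and after a linear change of coordinates it does not contain $\infty$. From now on $u$ and $Q$ refer to these coordinates.

List all pairs $(t_j,g_j)$ in which $t_j$ is a root of $Q(\cdot,0)$ and $g_j$ is a branch at $t_j$ with $g_j(t_j)=0$. Let $m_j$ be the order of this zero, which is finite because $Q(\cdot,0)\not\equiv0$. Choose discs $D_j$ centred at $t_j$, of a common small radius, such that $g_j^{(m_j)}$ has no zero in $\overline{D_j}$ and $g_j$ has no zero there except $t_j$. By Lemma \ref{rellich} we may assume that the graphs of the $g_j$ over $D_j\cap\HH$ are pairwise disjoint.

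By Rouch\'e's theorem, for $(x,y)$ in a small disc $U$ about $0$ the equation
\begin{equation}\label{roots}
g_j(\lambda)-x\lambda=y
\end{equation}
has exactly $m_j$ roots in $D_j$, counted with multiplicity. They are symmetric about $\R$. Let $\LL_j\subset U$ be the set where some root is not real. We claim that, for $U$ small,
\begin{equation}\label{union}
\LL\cap U\text{ is the disjoint union of the sets }\LL_j .
\end{equation}
If $z\in\LL_j$, then \eqref{key} shows that $z\in\LL$ and that $\Phi(z)$ lies on the graph of $g_j$. This determines $j$. Conversely, if $z\in\LL$ is close to $0$, then $\Phi(z)$ is a point of $\CC$ close to some $(t_j,0)$, so it lies on one of the listed graphs. This proves \eqref{union}.

\smallskip
$2^\circ$. \emph{The count.} Near $t_j$ write $g_j=\pm\psi^{m_j}$, where $\psi$ is conformal, real on $\R$ and increasing. For small $\eps>0$ the two equations $g_j=\eps$ and $g_j=-\eps$ together read $\psi^{2m_j}=\eps^2$. This has $m_j-1$ distinct solutions in $\HH$. Altogether we obtain $\sum_j(m_j-1)$ distinct points of $\Sigma$ with $w=\pm\eps$. By \eqref{inverse}, such a point can only be $\Phi(0,\eps)$ or $\Phi(0,-\eps)$. Hence
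\begin{equation}\label{count}
\sum_j(m_j-1)\le2 .
\end{equation}
If $m_j=1$, the single root of \eqref{roots} is real and $\LL_j$ is empty. We discard these indices. Some index remains, since $0\in\partial\LL$. By \eqref{count}, what remains is one double zero, two double zeros, or one triple zero.

\smallskip
$3^\circ$. \emph{A double zero.} Write $g,t$ for $g_j,t_j$, and suppose first that $g''>0$ on $J=D_j\cap\R$. For small $(x,y)$ the convex function $g(s)-xs$ exceeds $y$ at both ends of $J$. So the two roots of \eqref{roots} are non-real exactly when
\[
y<\varphi(x):=\min_{s\in J}\bigl(g(s)-xs\bigr).
\]
The minimum is attained at the solution $s=s(x)$ of $g'(s)=x$. Thus $\varphi$ is analytic, its graph is the arc $\gamma_g$, and
\[
\varphi(0)=0,\qquad\varphi'(0)=-t,\qquad\varphi''(x)=-1/g''(s(x)).
\]
If $g''<0$, the same formulas hold with the maximum in place of the minimum, and $\LL_j=\{y>\varphi(x)\}$. In both cases $0$ is a regular boundary point of $\LL_j$, with tangent of slope $-t$. This settles the case of one double zero.

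If there are two double zeros, the two sets $\LL_j$ are disjoint by \eqref{union}. Their open tangent half-planes at $0$ are then disjoint, and hence opposite. So the two values $t_j$ agree, and $0$ is a first order tacnode.

\smallskip
$4^\circ$. \emph{A triple zero.} Replacing $(y,\lambda)$ by $(y+tx,\lambda-t)$, we may assume $t=0$. Changing the signs of $x$, $y$ and $g$ if necessary, we have $g(\lambda)=c\lambda^3+\cdots$ with $c>0$. Then $g'$ is strictly convex on $J$, with a double zero at $0$.

If $x\le0$ and $(x,y)\ne0$, the function $g(s)-xs$ is strictly increasing on $J$, and \eqref{roots} has only one real root, which is simple. So $(x,y)\in\LL$. If $x>0$ is small, this function has two critical points $s_-<0<s_+$, the solutions of $g'(s)=x$. All three roots are then real exactly when $y$ lies in the closed interval between the two critical values. Hence the complement of $\LL$ near $0$ is the closed horn bounded by
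\[
\gamma_g(s)=\bigl(3cs^2+O(s^3),\,-2cs^3+O(s^4)\bigr).
\]
This is a first order inward cusp.

\smallskip
$5^\circ$. \emph{Tangents.} In each case $u(z)$ is a root of \eqref{roots}, so it tends to the common value $t$ of the remaining $t_j$ as $z\to0$. The tangent at $0$ is the line $y+tx=0$. This relation between $u$ and the tangent is preserved by affine changes of coordinates. Finally, near $0$ the boundary consists of at most two arcs $\gamma_g$, and by \eqref{gamma} each has any given tangent direction at most once. The last claim follows from the compactness of $\partial\LL$.
\end{proof}

In particular, $\partial\LL$ has no isolated points.

\subsection{The boundary as a dual curve}\label{sec:alg}

\begin{Prop}\label{dual}
Assume \eqref{hyp}, with $\LL$ connected. Then $\partial\LL$ differs by a finite set from the real zero set of an irreducible real polynomial $P$. If $\LL$ is simply connected, then $\partial\LL=R(\mathbb S^1)$ for a rational function $R$.
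\end{Prop}

\begin{proof}
Some irreducible factor of $Q$ vanishes on the connected curve $\Sigma$. This factor has degree $d$, since $\Sigma$ has $d$ distinct points over a generic $\lambda\in\HH$. So $Q$ is irreducible.

Let $X$ be the normalization of $\CC$, and regard $\lambda,w$ as meromorphic functions on $X$. Complex conjugation induces an antiholomorphic involution $\iota$ of $X$. Its fixed set is
\[
\Gamma=\lambda^{-1}(\widehat\R).
\]
Indeed, fixed points clearly lie in $\Gamma$. Conversely, $w$ is real wherever $\lambda$ is real, so $\iota$ fixes all but finitely many points of $\Gamma$, and then all of them by continuity. Define the meromorphic functions
\[
A=\frac{dw}{d\lambda},\qquad B=w-\lambda A .
\]
We claim that
\begin{equation}\label{image}
\partial\LL=(A,B)(\Gamma).
\end{equation}

The values of $(A,B)$ on $\Gamma\cap\{\lambda\ne\infty\}$ are the points $\gamma_g(t)$, where $t\in\R$ and $g$ is a branch at $t$. By \eqref{inverse}, the first coordinate of $\Phi^{-1}(\lambda,g(\lambda))$ is $(g(\lambda)-g(\bar\lambda))/(\lambda-\bar\lambda)$. Therefore
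\begin{equation}\label{limit}
\Phi^{-1}\bigl(\lambda,g(\lambda)\bigr)\to\gamma_g(t)\qquad\text{as }\lambda\to t\text{ in }\HH .
\end{equation}
Along these points $u\to t\notin\HH$, so $\gamma_g(t)\in\partial\LL$. Conversely, let $\zeta\in\partial\LL$ with $t=u(\zeta)\ne\infty$. By Theorem \ref{local} this excludes only finitely many $\zeta$. If $z_n\to\zeta$ in $\LL$, then infinitely many of the points $\Phi(z_n)$ lie on one branch $g$ at $t$, and \eqref{limit} gives $\zeta=\gamma_g(t)$. Both $\Gamma$ and $\partial\LL$ are compact and have no isolated points, so \eqref{image} follows by taking closures. In particular, $A$ and $B$ have no poles on $\Gamma$.

The function $A$ is not constant, because $\CC$ is not a line. Let $P(A,B)=0$ be the irreducible polynomial relation between $A$ and $B$. From $dB=-\lambda\,dA$ we get the classical biduality formulas
\[
\lambda=\frac{P_x(A,B)}{P_y(A,B)},\qquad w=B+\lambda A .
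\]
Thus $(A,B)$ maps $X$ birationally to the curve $\{P=0\}$, and it is a bijection once finite sets are removed. It carries $\iota$ to complex conjugation. Hence $P$ can be taken real, and with finitely many exceptions its real zeros are the images of the fixed points of $\iota$. Together with \eqref{image}, this proves the first claim.

The circles of $\Gamma$ cut $X$ into $\lambda^{-1}(\HH)$ and its mirror image. As $\Sigma$ is non-singular, both are homeomorphic to $\Sigma$, and so to $\LL$. Hence $\chi(X)=2\chi(\LL)$. If $\LL$ is simply connected, then by (F4) we may take $X$ to be the Riemann sphere and $\Gamma=\mathbb S^1$. Then $R=A+iB$ is rational, and $\partial\LL=R(\mathbb S^1)$ by \eqref{image}.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}.}

By Proposition \ref{burgers}, assumption \eqref{hyp} holds. Theorem \ref{local} shows that every boundary point is of one of the three types in Definition \ref{types}. In a punctured neighbourhood of any such point the boundary is a smooth curve. So cusps and tacnodes cannot accumulate, and there are finitely many of them. This proves b). At a regular point $\zeta$, the set $B(\zeta,\eps)\cap\LL$ is the intersection of a disc with an affine image of the epigraph of a strictly convex function. This proves c).

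For a), the set $\LL$ has finitely many components by Theorem \ref{Q}, and each satisfies \eqref{hyp}. Let $P$ be the product of the polynomials that Proposition \ref{dual} gives for the components. Its real zero set and $\partial\LL$ are closed sets that differ by finitely many points, and $\partial\LL$ has no isolated points. So $\partial\LL$ is contained in the zero set, and the remaining zeros are exactly the isolated ones. The other claims in a) are part of Proposition \ref{dual}. \hfill$\Box$

\subsection{Boundary regularity and the Pokrovsky--Talapov law}\label{sec:PT}

\subsubsection{Proof of Theorem \ref{PT}.}

The proof of Proposition \ref{proper} shows that $F'$ has a limit at each endpoint of a slit $I_p$ and at infinity in each half-strip. Let $E\subset\widehat\R$ be the finite set consisting of these limits, of $\infty$, and of those $t$ for which $(t,1)$ is parallel to a side of $N$. By Theorems \ref{main} and \ref{local}, all but finitely many $\zeta\in\partial\LL$ are regular and have $t=u(\zeta)\notin E$. Fix such a point and translate it to $0$. Let $g$, $s(x)$ and $\varphi$ be as in step $3^\circ$ above. The vector $(t,1)$ is normal to $\partial\LL$ at $0$.

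We first express $\nabla h$ in terms of $u$. For $\lambda\in\HH$ near $t$ put
\[
\xi(\lambda)=Z\circ\nabla h\circ\Phi^{-1}\bigl(\lambda,g(\lambda)\bigr),\qquad\text{so that}\quad F'(\xi(\lambda))=\lambda .
\]
As $\lambda\to t$, the point $\xi(\lambda)$ leaves every compact subset of $\Omega$. Since $t\notin E$, along some sequence $\lambda_n\to t$ it converges from one side to an inner point $\xi_0$ of some $I_{p^*}$. From that side $F$ extends across $I_{p^*}$ by (F2), with $F'$ real on $I_{p^*}$ and $F'(\xi_0)=t$. Moreover $F''(\xi_0)\ne0$, because $F'$ maps a half-disc centred at $\xi_0$ into $\HH$. The local inverse of $F'$ agrees with $\xi$ at $\lambda_n$ for large $n$. The set where the two agree is open and closed in a small upper half-disc centred at $t$, so they agree on all of it.

Thus $\xi$ and $F\circ\xi$ extend holomorphically to a disc about $t$, and $(\im F\circ\xi,\im\xi)=p^*$ on its real diameter. Their derivatives at $t$ are $b$ and $tb$ for some real $b\ne0$. For $z\in\LL$ near $0$ we have $\nabla h=(\im F(\xi(u)),\im\xi(u))$. So $\nabla h$ is a smooth function of $u$, and
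\begin{equation}\label{grad}
\nabla h=p^*+\bigl(b\,(t,1)+o(1)\bigr)\im u\qquad\text{as }z\to0 .
\end{equation}

Next we express $u$ in terms of $z$. With $s=s(x)$, Taylor's formula gives
\[
y-\varphi(x)=g(u)-g(s)-g'(s)(u-s)=\pm\bigl((u-s)\,k(u,s)\bigr)^2 .
\]
Here the sign is that of $g''(t)$, and $k$ is holomorphic near $(t,t)$ and positive at real points. In $\LL$ the left side has the opposite sign, by step $3^\circ$. As $u\in\HH$, this gives
\[
(u-s)\,k(u,s)=i\rho,\qquad\rho=|y-\varphi(x)|^{1/2}.
\]
By the implicit function theorem $u$ is an analytic function of $(x,\rho)$. It equals $s(x)$ when $\rho=0$, and $\partial_\rho u=i/k(t,t)$ at the origin. Hence $u$ and $\nabla h$ are H\"older continuous with exponent $1/2$ near $0$, and
\[
\im u=\bigl(c+o(1)\bigr)\dist(z,\partial\LL)^{1/2}
\]
for some $c>0$. With \eqref{grad}, this proves \eqref{PTeq} for $\nu=cb\,(t,1)$. Letting $z\to0$ along the normal excludes any larger exponent.

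Finally, $\nu$ is a limit of positive multiples of $\nabla h-p^*$, so it lies in the closed cone spanned by $N-p^*$. It is not parallel to a side of $N$, and therefore points from $p^*$ into $M$. \hfill$\Box$

\end{document}
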